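\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=3pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fF}{\mathbf{F}}
\newcommand{\fT}{\mathbf{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
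\numberwithin{equation}{section}

\begin{document}

\title{Renormalization of singular elliptic stochastic PDEs\\ using finite range of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duch's theorem on the cubic elliptic equation with fractional Laplacian and white noise in the full sub-critical range. The effective force at a given length scale depends on the noise only within a comparable distance. Its fluctuations are therefore controlled by the moment inequality for sums of independent random variables, and the flow equation closes at the level of ordinary moments. No cumulants, diagrams or Malliavin derivatives are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In~\cite{Du22} Duch applied his flow equation method~\cite{Du21} to the singular equation
\[
 \big(1+(-\Delta)^{\sigma/2}\big)\varPhi=\xi+\lambda\varPhi^3-\infty\,\varPhi
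 \quad\text{on }\bR^d,
 \qquad d\in\{1,\ldots,6\},\quad \sigma\in(d/3,d/2].
\]
Here $\xi$ is the white noise on the torus $\bT=\bR^d/(2\pi\bZ)^d$, regarded as a periodic distribution on $\bR^d$. The upper bound on $\sigma$ makes the equation singular and the lower bound makes it sub-critical. We give a simpler, self-contained proof of the main theorem of~\cite{Du22}.

We keep the regularization of that paper. Let $G\in L^1(\bR^d)$ be the inverse Fourier transform of $(1+|q|^\sigma)^{-1}$. Let $\chi\in C^\infty(\bR)$ vanish on $[-1,1]$ and equal $1$ outside $[-2,2]$. For $\kappa\in(0,1/2]$ put $\chi_\kappa(x):=\chi(|x|^\sigma(1-\kappa)/\kappa)$ and $G_\kappa:=\chi_\kappa G$. The regularized equation is
\begin{equation}\label{eq:mild}
 \varPhi=G_\kappa\ast\Big(\xi+\lambda\varPhi^3+\sum_{i=1}^{i_\sharp}\lambda^i c^{[i]}_\kappa\varPhi\Big),
 \qquad i_\sharp:=\lfloor\sigma/(3\sigma-d)\rfloor .
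\end{equation}
We write $\sC^\beta$ for the Besov space $B^\beta_{\infty,\infty}(\bR^d)$.

\begin{thm}[Duch~\cite{Du22}]\label{thm:main}
There are deterministic counterterms $c^{[i]}_\kappa\in\bR$ and a random variable $\lambda_0>0$, with $\bE\lambda_0^{-n}<\infty$ for all $n\in\bN_+$, such that the following holds on an event of probability one. For all $\lambda\in[-\lambda_0,\lambda_0]$ and $\kappa\in(0,1/2]$ Eq.~\eqref{eq:mild} has a periodic solution $\varPhi_\kappa\in C^\infty(\bR^d)$, and $\varPhi_\kappa$ converges in $\sC^\beta$ as $\kappa\searrow0$ for every $\beta<\sigma-d/2$. The solution is jointly measurable in $\lambda$ and $\xi$, so $\lambda$ may be any random variable with $|\lambda|\leq\lambda_0$.
\end{thm}
\begin{proof}
The counterterms are chosen in Def.~\ref{dfn:counterterms}. Theorem~\ref{thm:moments} bounds the moments of the effective force coefficients. Theorem~\ref{thm:probabilistic} deduces that the assumptions of the deterministic Theorem~\ref{thm:solution} hold almost surely, with a constant $R$ that has finite moments of all orders. The latter theorem gives the claim, with $\lambda_0$ proportional to a negative power of $R$.
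\end{proof}

\begin{rem}
The idea of the proof is as follows. Let $F_\mu$ be a coefficient of the effective force at length scale $\mu$, and let $\mu^\varrho$ be its size according to power counting. The flow equation bounds the average of $\partial_\eta F_\eta$ over a ball of radius $\eta$ by $\eta^{\varrho-1}$. For $\varrho\leq0$ this is not integrable at $\eta=0$. However, to estimate $F_\mu$ we only need the average over a ball of radius $\mu\geq\eta$. It consists of about $(\mu/\eta)^d$ contributions, each independent of all but boundedly many others, so its fluctuation is smaller by the factor $(\eta/\mu)^{d/2}$. By sub-criticality, $\varrho+d/2>0$ for every coefficient except the noise itself. Thus only expectations can diverge, and the counterterms take care of these.
\end{rem}

\begin{rem}
The simplest earlier argument we know is the one in Duch's lecture notes~\cite{Du25}, which treat a variant of the problem with the operator $(1-\Delta)^{\sigma/2}$ and mollified noise. Both~\cite{Du22} and~\cite{Du25} derive a second hierarchy of flow equations, for the joint cumulants of arbitrarily many coefficients. They bound this hierarchy, pass from cumulants to moments, and apply a two-parameter Kolmogorov argument. We replace the cumulant analysis by the single estimate~\eqref{eq:gain}. Moreover, we do not carry derivatives or differences in $\kappa$ through the induction. The renormalized coefficients are polynomials in the kernel, so their convergence follows from their boundedness (Sec.~\ref{sec:probabilistic}). The generalized coefficients and the separate long-range analysis of~\cite{Du22} are not needed either. Apart from textbook facts, the only outside result we use is the Marcinkiewicz--Zygmund inequality~\eqref{eq:MZ}.
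\end{rem}

\begin{rem}
Much of the framework is borrowed. The implicit equation~\eqref{eq:implicit} for the effective force is due to Kupiainen~\cite{Ku16}. The flow equation, the cutoff in position space, the power counting, the order of the induction and the treatment of expectations follow Duch~\cite{Du21,Du22}, who builds on Polchinski~\cite{Po84}. The system~\eqref{eq:system} is the effective equation of~\cite{Du25}; see also~\cite{DGR23}. Norms based on rescaled test functions are used as in~\cite{Ha14}, and the kernel is treated as a variable as in~\cite{Ha17}.

A gain of half the dimension is also present in Duch's cumulant bounds and in the spectral gap method~\cite{LOTT21}. Obtaining it from independence or from martingale differences is familiar from stochastic homogenization~\cite{AKM19} and from stochastic sewing and reconstruction~\cite{Le20,Ke21}. For a hierarchical model, in which the effective equation is exactly local, Ferdinand and Gabriel~\cite{FG26} bound the enhanced noise by a direct covariance computation. We are not aware of an earlier proof that closes Duch's induction by means of independence.
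\end{rem}

Throughout, $B(x,t)$ is an open ball and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. Constants hidden in $\lesssim$ are deterministic. They never depend on $\kappa$, $\lambda$, the scales $\mu,\eta$, or the choice of a kernel within a given $s$-bounded family (Def.~\ref{dfn:kernels}).

\section{Compactly supported kernels}\label{sec:kernels}

The kernel $G_\kappa$ acts only on periodic distributions. This allows us to remove its slowly decaying tail at the outset.

\begin{dfn}\label{dfn:kernels}
Let $r\geq1$ be the radius fixed in Lemma~\ref{lem:kernel}. The vector space $\cK$ consists of the even functions in $C^\infty_\rc(B(0,r)\setminus\{0\})$. For $s\in(0,\sigma)$ a family of kernels $K\in\cK$ is called \emph{$s$-bounded} if for every multi-index $a$ we have $|\partial^aK(x)|\lesssim|x|^{s-d-|a|}$, uniformly in $x$ and over the family.
\end{dfn}

\begin{lem}\label{lem:kernel}
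For a suitable $r$ there are kernels $K_\kappa\in\cK$, smooth in $(\kappa,x)\in(0,1/2]\times\bR^d$, such that $K_\kappa\ast f=G_\kappa\ast f$ for all periodic distributions $f$. For every $s\in(0,\sigma)$ the following three families are $s$-bounded:
\[
 K_\kappa,\qquad \kappa^{s/\sigma}\partial_\kappa K_\kappa,\qquad
 \kappa^{s/\sigma-1}(K_\kappa-K_{\kappa'}),\qquad 0<\kappa'<\kappa\leq1/2 .
\]
\end{lem}
\begin{proof}
Suppose that a function $g$ satisfies $|\partial^bg(q)|\lesssim|q|^{t-|b|}$ on $\bR^d\setminus\{0\}$ for all $b$ and some $t>-d$. A dyadic decomposition in $q$ and integration by parts show that its inverse Fourier transform $\check g$ is smooth away from the origin and that, with $N$ large,
\[
 |\partial^a\check g(x)|\lesssim\sum_{j\in\bZ}2^{j(d+t+|a|)}(1+2^j|x|)^{-N}\lesssim|x|^{-d-t-|a|}.
\]
We apply this to $(1+|q|^\sigma)^{-1}$ with $t=-\sigma$ and to $(1+|q|^\sigma)^{-1}-1$ with $t=\sigma$, and get
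\[
 |\partial^aG(x)|\lesssim|x|^{-d-|a|}\min(|x|^{\sigma},|x|^{-\sigma}),\qquad x\neq0.
\]
In particular all derivatives of $G_\kappa$ are integrable, and the periodization $\fT G_\kappa:=\sum_{n\in\bZ^d}G_\kappa(\cdot+2\pi n)$ is smooth.

Take a function in $C_\rc^\infty(\bR^d)$ with periodization $1$, translate it so that its support misses the origin, and let $\theta$ be its even part. Then $\fT\theta=1$. Put
\[
 K_\kappa:=(\chi_\kappa-\chi_{1/2})\,G+\theta\,\fT G_{1/2}.
\]
The first term vanishes near the origin and for $|x|^\sigma>2$, so $K_\kappa\in\cK$ if $r$ is large. Since $\fT K_\kappa=\fT G_\kappa$, the two kernels act identically on periodic distributions. We have $|\partial^a\chi_\kappa(x)|+\kappa|\partial^a\partial_\kappa\chi_\kappa(x)|\lesssim|x|^{-|a|}$, and $\partial_\kappa\chi_\kappa(x)=0$ for $|x|^\sigma>4\kappa$. Hence the first two families are $s$-bounded. The claim for the third follows by integrating in~$\kappa$.
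\end{proof}

\begin{dfn}
Fix an even $\omega\in C_\rc^\infty(B(0,2r))$ equal to $1$ on $B(0,r)$. The short-range part of $K\in\cK$ at scale $\mu\in(0,1]$ is $S_\mu:=\omega(\cdot/\mu)K$, and $S_0:=0$. A dot denotes the derivative with respect to the scale.
\end{dfn}

Thus $S_1=K$, and $S_\mu=0$ for all $\mu$ below a positive threshold depending on $K$. The kernels $S_\mu$ and $\dot S_\mu$ are supported in $B(0,2r\mu)$, and $\dot S_\mu$ vanishes on $B(0,r\mu)$. Hence, for $K$ in an $s$-bounded family,
\begin{equation}\label{eq:S}
 \|S_\mu\|_{L^1}\lesssim\mu^s,\qquad \|\partial^a\dot S_\mu\|_{L^\infty}\lesssim\mu^{s-1-d-|a|}.
\end{equation}

\section{Effective force}\label{sec:force}

\begin{dfn}
Let $K\in\cK$ and $c_1,\ldots,c_{i_\sharp}\in\bR$. For $\mu\in[0,1]$ and $\varphi\in C(\bR^d)$ the \emph{effective force} is the formal power series $F_\mu[\varphi]=\sum_{i\geq0}\lambda^iF^i_\mu[\varphi]$ determined by
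\begin{equation}\label{eq:implicit}
 F_\mu[\varphi]=\xi+\lambda U^3+\sum_{i=1}^{i_\sharp}\lambda^ic_iU,
 \qquad U=\varphi+S_\mu\ast F_\mu[\varphi].
\end{equation}
\end{dfn}

This is a recursion in $i$ starting from $F^0_\mu=\xi$. For example, $F^1_\mu[\varphi]=(\varphi+S_\mu\ast\xi)^3+c_1(\varphi+S_\mu\ast\xi)$. For $i\geq1$ the function $F^i_\mu[\varphi]$ is built from $\varphi$ and the smooth function $S_\mu\ast\xi$ by finitely many linear combinations, products and convolutions with $S_\mu$. Its degree in $\varphi$ is at most $2i+1$. We write
\[
 F^i_\mu[\varphi]=\sum_{m=0}^{2i+1}F^{i,m}_\mu(\varphi,\ldots,\varphi)
\]
with symmetric $m$-linear maps $F^{i,m}_\mu$, called the \emph{coefficients}, and set $F^{i,m}_\mu:=0$ for $m>2i+1$. The following properties are read off from the recursion.
\begin{enumerate}
\item[(L)] \emph{Locality.} The pairing $\langle F^{i,m}_\mu(\varphi_1,\ldots,\varphi_m),\psi\rangle$ with $\psi\in C^\infty_\rc(B(z,t))$ depends only on the restrictions of $\xi,\varphi_1,\ldots,\varphi_m$ to $B(z,t+2ri\mu)$. The same holds for $\dot F^{i,m}_\mu$. Indeed, at most $i$ convolutions are nested in $F^i_\mu$.
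\item[(S)] \emph{Symmetry.} The map $(\xi,\varphi)\mapsto F^i_\mu[\varphi]$ is odd, and it commutes with translations and with the reflection $x\mapsto-x$. In particular $F^{i,m}_\mu$ is odd in $\xi$ when $m$ is even.
\item[(I)] \emph{Initial value.} If $S_\mu=0$, then $F_\mu[\varphi]=\xi+\lambda\varphi^3+\sum_{i\leq i_\sharp}\lambda^ic_i\varphi$.
\end{enumerate}

\begin{rem}\label{rem:qualitative}
The Sobolev norm $\|\xi\|_{H^{-d}(\bT)}$ has finite moments of all orders, and we consider only realizations for which it is finite. For fixed $\mu$ the map $(K,\xi)\mapsto S_\mu\ast\xi$ is bilinear and bounded from $(\cK,\|\cdot\|_{C^d})\times H^{-d}(\bT)$ to $C(\bT)$. For fixed $K$ the pairings in~(L) are smooth in $\mu\in[0,1]$, and they and their $\mu$-derivatives are bounded by polynomials in $\|\xi\|_{H^{-d}(\bT)}$. So all expectations below exist and commute with $\partial_\mu$.
\end{rem}

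\begin{dfn}\label{dfn:counterterms}
We choose $c_i=c_i(K)$ so that
\begin{equation}\label{eq:ren}
 \bE F^{i,1}_1(1)=0,\qquad i\in\{1,\ldots,i_\sharp\},
\end{equation}
where the argument is the constant function $1$. By (S) the left-hand side is a constant. By~\eqref{eq:implicit} it equals $c_i$ plus an expression involving only $K$ and $c_1,\ldots,c_{i-1}$, so the $c_i$ are uniquely determined. The counterterms in Eq.~\eqref{eq:mild} are $c^{[i]}_\kappa:=c_i(K_\kappa)$.
\end{dfn}

\begin{lem}\label{lem:polynomial}
With this choice, and for fixed $\xi$, $\mu$ and test functions, $\langle F^{i,m}_\mu(\varphi_1,\ldots,\varphi_m),\psi\rangle$ is a polynomial in $K\in\cK$ of degree at most $3i$, continuous in the $C^d$ norm.
\end{lem}
\begin{proof}
We show by induction that $c_i$ is a homogeneous polynomial of degree $3i-1$ in $K$ and that $F^i_\mu[\varphi]$ is a homogeneous polynomial of degree $3i$ in $(K,\varphi)$. If this holds below order $i$, then for $j<i$ the coefficient of $\lambda^j$ in $U$ has degree $3j+1$. Hence all terms of $F^i_\mu[\varphi]$ that do not contain $c_i$ have degree $3i$. Then~\eqref{eq:ren} shows that $c_i$ has degree $3i-1$, so the remaining term $c_i(\varphi+S_\mu\ast\xi)$ has degree $3i$ too. Continuity follows from Remark~\ref{rem:qualitative}.
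\end{proof}

\begin{lem}\label{lem:flow}
Let $\rD$ denote the derivative in $\varphi$. As formal power series,
\begin{equation}\label{eq:flow}
 \dot F_\mu[\varphi]=\rD F_\mu[\varphi]\big(\dot S_\mu\ast F_\mu[\varphi]\big).
\end{equation}
Equivalently, $\dot F^{i,m}_\mu(\varphi_1,\ldots,\varphi_m)$ is the symmetrization of
\begin{equation}\label{eq:flow_im}
 \sum_{j=1}^i\sum_{l=0}^m(l+1)\,F^{j,l+1}_\mu\big(\varphi_1,\ldots,\varphi_l,\ \dot S_\mu\ast F^{i-j,m-l}_\mu(\varphi_{l+1},\ldots,\varphi_m)\big).
\end{equation}
\end{lem}
\begin{proof}
Let $M:=3\lambda U^2+\sum_{i\leq i_\sharp}\lambda^ic_i$. Differentiating~\eqref{eq:implicit} in $\mu$ and in $\varphi$, we see that both sides of~\eqref{eq:flow} solve the equation $Y=M\,(\dot S_\mu\ast F_\mu[\varphi]+S_\mu\ast Y)$. Since $M$ is divisible by $\lambda$, this equation has only one formal solution.
\end{proof}

\section{Norms for the coefficients}\label{sec:norms}

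\begin{dfn}
For $\mu\in(0,1]$, $k\in\bN_0$ and $\varphi\in C^k(\bR^d)$ let $|\varphi|_{\mu,k}:=\max_{|a|\leq k}\mu^{|a|}\|\partial^a\varphi\|_{L^\infty}$. A \emph{$(\mu,k)$-bump} at $z\in\bR^d$ is a function $\psi\in C^\infty_\rc(B(z,\mu))$ with $|\psi|_{\mu,k}\leq\mu^{-d}$. For a distribution-valued $m$-linear map $V$ we set
\[
 \|V\|_{\mu,k}:=\sup|\langle V(\varphi_1,\ldots,\varphi_m),\psi\rangle|,
\]
where the supremum is over all $(\mu,k)$-bumps $\psi$ and all $\varphi_j$ with $|\varphi_j|_{\mu,k}\leq1$. For $m=0$ this is a norm of a distribution.
\end{dfn}

Note that $|\varphi|_{\eta,k}\leq|\varphi|_{\mu,k}$ for $\eta\leq\mu$ and that $\|V\|_{\mu,k}$ is non-increasing in $k$. After rescaling the test functions, the norms of the coefficients are suprema of continuous functions of $(\xi,K,\mu)$. They are therefore measurable.

\begin{lem}\label{lem:norms}
Let $k\in\bN_0$ and $0<\eta\leq\mu\leq1$. Let $f$ be a periodic distribution and let $K$ range over an $s$-bounded family, $s\in(0,\sigma)$.
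\begin{enumerate}
\item[(A)] If $L\geq1$, $\psi\in C_\rc^\infty(B(x,L\mu))$ and $|\psi|_{\mu,k}\leq\mu^{-d}$, then
\begin{equation}\label{eq:split}
 \psi=A\,(\eta/\mu)^d\sum_{z\in Z}\psi_z,\qquad Z:=(\eta/d)\bZ^d\cap B(x,2L\mu),\qquad \#Z\lesssim(L\mu/\eta)^d,
\end{equation}
where $\psi_z$ is an $(\eta,k)$-bump at $z$ and $A$ depends only on $d$ and $k$.
\item[(B)] $\|V\|_{\mu,k}\lesssim\|V\|_{\eta,k}$.
\item[(C)] $|\dot S_\mu\ast f|_{\mu,k}\lesssim\mu^{s-1}\|f\|_{\mu,k}$.
\item[(D)] $\|K\ast f\|_{\sC^{s-t}}\lesssim\sup_{\nu\in(0,1]}\nu^t\|f\|_{\nu,k}$ for $t>s$.
\end{enumerate}
\end{lem}
\begin{proof}
For (A), fix a function in $C^\infty_\rc(B(0,1))$ whose translates by $d^{-1}\bZ^d$ sum to $1$, rescale this partition of unity by $\eta$, and multiply it by $\psi$. Part (B) follows from (A). For (C) we use~\eqref{eq:S} and apply (A) with $\eta=\mu$ to a constant multiple of $\mu^{1-s+|a|}(\partial^a\dot S_\mu)(x-\cdot)$.

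For (D) assume that the supremum equals $1$. Writing $K=S_\mu+\int_\mu^1\dot S_\nu\,\rd\nu$ and using~\eqref{eq:S} and (C) we obtain
\[
 \|K\ast f\|_{\mu,k}\lesssim\|S_\mu\|_{L^1}\,\mu^{-t}+\int_\mu^1\nu^{s-1-t}\,\rd\nu\lesssim\mu^{s-t}.
\]
The kernel of the Littlewood--Paley block at frequency $1/\mu$ is a Schwartz function rescaled by $\mu$. It is thus a linear combination of $(\mu,k)$-bumps with summable weights independent of $\mu$. This gives (D).
\end{proof}

\begin{rem}
In~\cite{Du22} the space $\sC^\beta$, $\beta<0$, carries the norm $\sup_{\mu\in(0,1]}\mu^{-\beta}\|(1-\mu^2\Delta)^{-g}f\|_{L^\infty}$ with $g=\lceil-\beta\rceil$. This is dominated by the usual Besov norm, because $(1-\mu^2\Delta)^{-g}$ has norm $\lesssim(1+2^j\mu)^{-2g}$ on the $j$-th Littlewood--Paley block.
\end{rem}

\begin{dfn}\label{dfn:rho}
Since $(i_\sharp+1)(3\sigma-d)>\sigma$, we can fix from now on $s\in(d/3,\sigma)$ with $(i_\sharp+1)(3s-d)>s$. We put
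\[
 \alpha:=d/2-s>0,\qquad\gamma:=3s-d>0,\qquad\varrho(i,m):=-d/2+m\alpha+i\gamma .
\]
\end{dfn}

\begin{rem}\label{rem:rho}
We shall use the following arithmetic facts, in which $i\geq1$.
\begin{enumerate}
\item[(a)] $\varrho(j,l+1)+\varrho(i-j,m-l)+s=\varrho(i,m)$.
\item[(b)] $\varrho(i,m)+d/2>0$.
\item[(c)] $\varrho(i,m)=(m-3)\alpha+(i-1)\gamma$. For $m\geq3$ this is positive unless $(i,m)=(1,3)$.
\item[(d)] $\varrho(i,1)=i\gamma-s$. For $i>i_\sharp$ this is positive by the choice of $s$. For $i\leq i_\sharp$ it is negative, being less than $i(3\sigma-d)-\sigma$.
\item[(e)] $\varrho(i,1)\geq2s-d>-d/3\geq-2$. This is the only place where $d\leq6$ is used.
\end{enumerate}
\end{rem}

\begin{dfn}
Let $\delta:=\gamma/8$ and $I:=\lceil d/\gamma\rceil$. Note that $I>i_\sharp$ by Remark~\ref{rem:rho}~(d). The \emph{enhanced noise} $\fF(K)$ is the collection of the coefficients $F^{i,m}_\mu$ with $i\leq I$ associated with $K\in\cK$. Its norm is
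\[
 \tn{\fF(K)}_k:=\max_{i\leq I,\ m\leq2i+1}\ \sup_{\mu\in(0,1]}\mu^{\delta-\varrho(i,m)}\|F^{i,m}_\mu\|_{\mu,k}.
\]
\end{dfn}

\section{Deterministic construction of the solution}\label{sec:solution}

\begin{thm}\label{thm:solution}
For every $k\in\bN_0$ there is a deterministic $c\in(0,1]$ with the following property. Suppose that a realization of $\xi$ and a number $R\geq1$ satisfy
\begin{enumerate}
\item[(1)] $\sup_{\mu\in(0,1]}\mu^t\|\xi\|_{\mu,k}<\infty$ for all $t>d/2$,
\item[(2)] $\tn{\fF(K_\kappa)}_k\leq R$ for all $\kappa\in(0,1/2]$,
\item[(3)] $\tn{\fF(K_\kappa)-\fF(K_{\kappa'})}_k\to0$ as $\kappa,\kappa'\searrow0$.
\end{enumerate}
Then for $|\lambda|\leq\lambda_0:=cR^{-4I-2}$ Eq.~\eqref{eq:mild} has smooth periodic solutions $\varPhi_\kappa$, $\kappa\in(0,1/2]$, which converge in $\sC^\beta$ as $\kappa\searrow0$ for every $\beta<\sigma-d/2$. They depend measurably on $(\lambda,\xi)$.
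\end{thm}
\begin{proof}
We take $K=K_\kappa$ and omit the index $k$ from the norms. Let $P_\mu[\varphi]:=\sum_{i=0}^I\lambda^iF^i_\mu[\varphi]$. By Lemma~\ref{lem:flow},
\begin{equation}\label{eq:defect}
\begin{gathered}
 \dot P_\mu[\varphi]=\rD P_\mu[\varphi]\big(\dot S_\mu\ast P_\mu[\varphi]\big)-\lambda Q_\mu[\varphi],
 \\
 Q_\mu[\varphi]:=\sum_{\substack{1\leq i,j\leq I\\ i+j>I}}\lambda^{i+j-1}\,\rD F^i_\mu[\varphi]\big(\dot S_\mu\ast F^j_\mu[\varphi]\big).
\end{gathered}
\end{equation}
We shall solve the following system for $u=(\varphi_\mu,\zeta_\mu)_{\mu\in(0,1]}$:
\begin{equation}\label{eq:system}
\begin{aligned}
 \varphi_\mu&=\int_\mu^1\dot S_\eta\ast\big(P_\eta[\varphi_\eta]+\lambda\zeta_\eta\big)\,\rd\eta,
 \\
 \zeta_\mu&=\int_0^\mu\Big(Q_\eta[\varphi_\eta]+\rD P_\eta[\varphi_\eta]\big(\dot S_\eta\ast\zeta_\eta\big)\Big)\,\rd\eta .
\end{aligned}
\end{equation}
Let $\cE$ be the Banach space of periodic distributions with finite norm $\|\cdot\|_{1,k}$. The norms $\|\cdot\|_\mu$ are equivalent on $\cE$, locally uniformly in $\mu\in(0,1]$. Let $\cX$ be the Banach space of continuous maps $u:(0,1]\to C^k(\bT)\times\cE$ with finite norm
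\[
 \|u\|_\cX:=\sup_{\mu\in(0,1]}\max\big(\mu^{\alpha+\delta}|\varphi_\mu|_\mu,\ \|\zeta_\mu\|_\mu\big).
\]
We denote the right-hand side of~\eqref{eq:system} by $T_\kappa(u)$.

\smallskip
\emph{Contraction.} Let $1\leq i\leq I$ and $|\varphi|_\eta\leq\eta^{-\alpha-\delta}$. For $m\leq2i+1$ we have $(m+1)\delta\leq i\gamma/2$. Hence assumption (2) and Lemma~\ref{lem:norms}~(C) give, for $g\in\cE$,
\begin{equation}\label{eq:force_bounds}
 \|F^i_\eta[\varphi]\|_\eta\lesssim R\,\eta^{-d/2+i\gamma/2},
 \qquad
 \|\rD F^i_\eta[\varphi](\dot S_\eta\ast g)\|_\eta\lesssim R\,\eta^{-1+i\gamma/2}\|g\|_\eta .
\end{equation}
Assumption (2) also gives $\|\xi\|_\eta\leq R\eta^{-d/2-\delta}$. Let $\|u\|_\cX\leq1$ and $|\lambda|\leq1$. Then the first integrand in~\eqref{eq:system} is $\lesssim R\eta^{-1-\alpha-\delta}$ in the norm $|\cdot|_\eta$. Since $I\gamma\geq d$, the second is $\lesssim R^2\eta^{-1+\gamma/2}$ in the norm $\|\cdot\|_\eta$. In the first integral $|\cdot|_\mu\leq|\cdot|_\eta$, and in the second $\|\cdot\|_\mu\lesssim\|\cdot\|_\eta$. The two integrals are therefore $\lesssim R\mu^{-\alpha-\delta}$ and $\lesssim R^2$, as the norm of $\cX$ requires.

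These estimates apply to each monomial in $u$ separately, also with different arguments in its slots. Every monomial contains a factor $\lambda$, except for $v:=(\int_\mu^1\dot S_\eta\ast\xi\,\rd\eta,\,0)$. Thus
\[
 T_\kappa(u)=v+\lambda\sum_{n=0}^{4I+1}T_{\kappa,n}(u,\ldots,u),
 \qquad\|v\|_\cX\leq CR,\qquad\|T_{\kappa,n}\|\leq CR^2,
\]
with $n$-linear maps $T_{\kappa,n}$ on $\cX$ and a deterministic constant $C\geq1$ independent of $\kappa$ and of $\lambda\in[-1,1]$. If $c$ is small and $|\lambda|\leq cR^{-4I-2}$, then $T_\kappa$ maps the closed ball of radius $2CR$ into itself with Lipschitz constant at most $1/2$. Let $u_\kappa=(\varphi,\zeta)$ be its fixed point.

\smallskip
\emph{The fixed point solves the equation.} The integrands in~\eqref{eq:system} are continuous and vanish for small $\eta$. So $\mu\mapsto P_\mu[\varphi_\mu]+\lambda\zeta_\mu\in\cE$ is continuously differentiable, with derivative
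\[
 \dot P_\mu[\varphi_\mu]-\rD P_\mu[\varphi_\mu]\big(\dot S_\mu\ast(P_\mu[\varphi_\mu]+\lambda\zeta_\mu)\big)
 +\lambda Q_\mu[\varphi_\mu]+\lambda\,\rD P_\mu[\varphi_\mu]\big(\dot S_\mu\ast\zeta_\mu\big).
\]
This vanishes by~\eqref{eq:defect}. Hence
\begin{equation}\label{eq:f}
 f_\kappa:=P_\mu[\varphi_\mu]+\lambda\zeta_\mu
\end{equation}
does not depend on $\mu$, and $\varphi_\mu=(K_\kappa-S_\mu)\ast f_\kappa$. The function $\varPhi_\kappa:=K_\kappa\ast f_\kappa=G_\kappa\ast f_\kappa$ is smooth and periodic. For small $\mu$ we have $S_\mu=0$, $\zeta_\mu=0$ and $\varphi_\mu=\varPhi_\kappa$. By property (I) and $I\geq i_\sharp$, Eq.~\eqref{eq:f} then reads $f_\kappa=\xi+\lambda\varPhi_\kappa^3+\sum_{i\leq i_\sharp}\lambda^ic^{[i]}_\kappa\varPhi_\kappa$. So $\varPhi_\kappa$ solves Eq.~\eqref{eq:mild}. It is measurable in $(\lambda,\xi)$ because $u_\kappa$ is the limit of the iterates $T_\kappa^n(0)$.

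\smallskip
\emph{Convergence.} Each monomial of $T_\kappa$ is linear in the factor $\dot S$ and in each coefficient $F^{i,m}$ that it contains, and our estimates used only the sizes of these factors. Replacing them by differences one at a time and using Lemma~\ref{lem:kernel}, we get for $\kappa'<\kappa$
\[
 \|u_\kappa-u_{\kappa'}\|_\cX\leq2\|T_\kappa(u_{\kappa'})-T_{\kappa'}(u_{\kappa'})\|_\cX
 \leq C_R\big(\kappa^{1-s/\sigma}+\tn{\fF(K_\kappa)-\fF(K_{\kappa'})}_k\big),
\]
where $C_R$ does not depend on $\kappa,\kappa'$. By (3) this tends to zero as $\kappa\searrow0$. By~\eqref{eq:f} and the first bound in~\eqref{eq:force_bounds}, applied to differences in the same way, $f_\kappa-\xi$ is bounded and Cauchy in the norm $\sup_\mu\mu^{d/2}\|\cdot\|_\mu$. By (1), $f_\kappa$ is then bounded and Cauchy in the norm $\sup_\mu\mu^t\|\cdot\|_\mu$ for every $t>d/2$. Given $\beta<\sigma-d/2$, write $\beta=s'-t$ with $s'\in(0,\sigma)$ and $t>d/2$. Lemma~\ref{lem:kernel} and Lemma~\ref{lem:norms}~(D), both used with $s'$ in place of $s$, show that
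\[
 \varPhi_\kappa-\varPhi_{\kappa'}=(K_\kappa-K_{\kappa'})\ast f_\kappa+K_{\kappa'}\ast(f_\kappa-f_{\kappa'})
\]
tends to zero in $\sC^\beta$.
\end{proof}

\section{Probabilistic analysis}\label{sec:probabilistic}

We now reduce the assumptions of Theorem~\ref{thm:solution} to the moment bound~\eqref{eq:moments}, which concerns one kernel and one scale at a time. The proof of that bound in Sec.~\ref{sec:moments} does not use the present section.

\begin{thm}\label{thm:probabilistic}
There are $k\in\bN_0$ and a random variable $R\geq1$ with finite moments of all orders such that assumptions (1)--(3) of Theorem~\ref{thm:solution} hold almost surely.
\end{thm}
\begin{proof}
Choose $k$ such that~\eqref{eq:moments} holds for all $i\leq I$ and $m\leq2i+1$, and let $p\in[2,\infty)$.

\smallskip
\emph{Supremum over the scale.} Let $\nu=2^{-n}$ with $n\in\bN_+$. By Lemma~\ref{lem:norms}~(B),
\[
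 \sup_{\mu\in[\nu,2\nu]}\|F^{i,m}_\mu\|_{\mu,k}\lesssim\|F^{i,m}_\nu\|_{\nu,k}+\int_\nu^{2\nu}\|\dot F^{i,m}_\eta\|_{\eta,k}\,\rd\eta .
\]
By~\eqref{eq:moments} the right-hand side has $L^p$ norm $\lesssim\nu^{\varrho(i,m)-\delta/2}$. We multiply by $\nu^{\delta-\varrho(i,m)}$, sum over $n$, and obtain
\begin{equation}\label{eq:enhanced}
 \big\|\,\tn{\fF(K)}_k\big\|_p\lesssim1\qquad\text{on every $s$-bounded family.}
\end{equation}
The same argument works with any positive number in place of $\delta$. For $F^{0,0}_\mu=\xi$ this gives~(1).

\smallskip
\emph{Dependence on the cutoff.} By Lagrange interpolation there are numbers $w_0,\ldots,w_{3I}$ such that $g'(0)=\sum_jw_j\,g(j)$ for every real polynomial $g$ of degree at most $3I$. Let $K_{\kappa,t}:=K_\kappa+t\kappa^{s/\sigma}\partial_\kappa K_\kappa\in\cK$. By Lemma~\ref{lem:polynomial} the interpolation formula applies to $t\mapsto\fF(K_{\kappa,t})$, evaluated at any fixed scale on any fixed test functions. In this sense the chain rule gives
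\[
 \partial_\kappa\fF(K_\kappa)=\kappa^{-s/\sigma}\sum_{j=0}^{3I}w_j\,\fF(K_{\kappa,j}).
\]
Integrating in $\kappa$ and then taking the supremum over scales and test functions, we get
\[
 \tn{\fF(K_\kappa)-\fF(K_{\kappa'})}_k\leq\int_{\kappa'}^\kappa N_\tau\,\rd\tau,
 \qquad N_\tau:=\tau^{-s/\sigma}\sum_{j=0}^{3I}|w_j|\,\tn{\fF(K_{\tau,j})}_k .
\]
By Lemma~\ref{lem:kernel} the kernels $K_{\tau,j}$ form an $s$-bounded family. So~\eqref{eq:enhanced} gives $\|N_\tau\|_p\lesssim\tau^{-s/\sigma}$, which is integrable since $s<\sigma$. By Minkowski's inequality
\[
 R:=1+\tn{\fF(K_{1/2})}_k+\int_0^{1/2}N_\tau\,\rd\tau
\]
has finite moments of all orders. Assumptions (2) and (3) hold whenever $R<\infty$.
\end{proof}

\section{Uniform bounds for moments}\label{sec:moments}

We use the Marcinkiewicz--Zygmund inequality~\cite[Sec.~10.3]{CT97}, combined with Minkowski's inequality, in the following form. For every $p\in[2,\infty)$ there is $C_p$ such that all finite families of independent centered random variables $Y_z\in L^p$ satisfy
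\begin{equation}\label{eq:MZ}
 \Big\|\sum_zY_z\Big\|_p\leq C_p\Big(\sum_z\|Y_z\|_p^2\Big)^{1/2}.
\end{equation}
The next lemma allows us to work with deterministic test functions.

\begin{lem}\label{lem:sup}
Fix $i,m,k\in\bN_0$ and $p\in[2,\infty)$, and let $V=F^{i,m}_\mu$. Suppose that
\[
 \|\langle V(\varphi_1,\ldots,\varphi_m),\psi\rangle\|_p\leq M
\]
for all deterministic $\varphi_j$ with $|\varphi_j|_{\mu,k}\leq1$ and all deterministic $(\mu,k)$-bumps $\psi$. Then
\[
 \big\|\,\|V\|_{\mu,k+d+1}\big\|_p\lesssim\mu^{-d/p}M .
\]
\end{lem}
\begin{proof}
Let $k':=k+d+1$. Choose a set $\Lambda$ of $\lesssim\mu^{-d}$ points such that the balls $B(z,\mu)$, $z\in\Lambda$, cover $[0,2\pi]^d$. By (S) and the periodicity of $\xi$, the map $V$ commutes with translations by $(2\pi\bZ)^d$. In the definition of $\|V\|_{\mu,k'}$ we may thus assume that $\psi$ is supported in $B(z,2\mu)$ for some $z\in\Lambda$.

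Fix $h\in C^\infty_\rc(\bR^d)$ equal to $1$ on $B(0,2ri+2)$ and define $e_{z,q}(z+\mu y):=h(y)e^{\mathrm{i}q\cdot y}$. Let $|g|_{\mu,k'}\leq1$. Fourier inversion for $y\mapsto h(y)g(z+\mu y)$ gives
\[
 h\big((\cdot-z)/\mu\big)^2\,g=\int_{\bR^d}a(q)\,e_{z,q}\,\rd q,\qquad|a(q)|\lesssim(1+|q|)^{-k'}.
\]
We apply this to $g=\mu^d\psi$ and to $g=\varphi_1,\ldots,\varphi_m$. By (L) the factors $h^2$ do not change the pairing. Extending $V$ to complex functions by multilinearity, we get $\|V\|_{\mu,k'}\lesssim\max_{z\in\Lambda}J_z$, where
\[
 J_z:=\int\big|\big\langle V(e_{z,q_1},\ldots,e_{z,q_m}),\mu^{-d}e_{z,q_0}\big\rangle\big|\prod_{j=0}^m\frac{\rd q_j}{(1+|q_j|)^{k'}}.
\]
We have $|e_{z,q}|_{\mu,k}\lesssim(1+|q|)^k$. The assumption, Lemma~\ref{lem:norms}~(A) with $\eta=\mu$, and Minkowski's inequality therefore give $\|J_z\|_p\lesssim M$. Finally, $\bE\max_zJ_z^p\leq\sum_z\bE J_z^p\lesssim\mu^{-d}M^p$.
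\end{proof}

\begin{thm}\label{thm:moments}
For all $i,m\in\bN_0$ there is $k\in\bN_0$ such that for every $p\in[2,\infty)$, every $\varepsilon>0$ and every $s$-bounded family of kernels
\begin{equation}\label{eq:moments}
 \Big\|\,\|F^{i,m}_\mu\|_{\mu,k}+\mu\,\|\dot F^{i,m}_\mu\|_{\mu,k}\Big\|_p\lesssim\mu^{\varrho(i,m)-\varepsilon},
 \qquad\mu\in(0,1].
\end{equation}
\end{thm}
\begin{proof}
It suffices to consider small $\varepsilon$ and large $p$. In particular the factor $\mu^{-d/p}$ in Lemma~\ref{lem:sup} can be absorbed into $\mu^{-\varepsilon}$.

\smallskip
\emph{The base case.} For $i=0$ the only non-zero coefficient is $F^{0,0}_\mu=\xi$, which does not depend on $\mu$. If $\psi$ is a $(\mu,0)$-bump, then $\langle\xi,\psi\rangle$ is a centered Gaussian variable with variance $\|\psi\|^2_{L^2}\lesssim\mu^{-d}$. Lemma~\ref{lem:sup} gives the claim.

\smallskip
\emph{The induction step.} We go upwards in $i$ and, for fixed $i$, downwards in $m$, the claim being trivial for $m>2i+1$. Let $i\geq1$ and $\varrho:=\varrho(i,m)$. Every non-zero term of~\eqref{eq:flow_im} involves only coefficients that precede $F^{i,m}$. Indeed, if $j=i$, then the inner coefficient vanishes unless $l=m$, and in that case the outer one is $F^{i,m+1}$. Choose $k\geq2$ such that~\eqref{eq:moments} holds for all of them. Lemma~\ref{lem:norms}~(C), H\"older's inequality and Remark~\ref{rem:rho}~(a) give
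\begin{equation}\label{eq:dotF}
 \big\|\,\|\dot F^{i,m}_\eta\|_{\eta,k}\big\|_p
 \lesssim\eta^{s-1}\sum_{j,l}\big\|\,\|F^{j,l+1}_\eta\|_{\eta,k}\,\|F^{i-j,m-l}_\eta\|_{\eta,k}\big\|_{p}
 \lesssim\eta^{\varrho-1-\varepsilon}.
\end{equation}
It remains to bound $F^{i,m}_\mu$ itself. Fix $\mu$, deterministic $\varphi_j$ with $|\varphi_j|_{\mu,k}\leq1$, and a deterministic $(\mu,k)$-bump $\psi$. Put
\[
 X_\eta:=\langle F^{i,m}_\eta(\varphi_1,\ldots,\varphi_m),\psi\rangle,\qquad\eta\in[0,\mu].
\]
We claim that $\|X_\mu\|_p\lesssim\mu^{\varrho-\varepsilon}$. By Lemma~\ref{lem:sup} this implies~\eqref{eq:moments} with $k+d+1$ in place of $k$. We treat the fluctuation and the expectation of $X_\mu$ separately.

\smallskip
\emph{The fluctuation.} Splitting $\psi$ at scale $\eta$ as in~\eqref{eq:split}, with $L=1$, we have
\[
 \dot X_\eta=A\,(\eta/\mu)^d\sum_{z\in Z}Y_z,\qquad
 Y_z:=\langle\dot F^{i,m}_\eta(\varphi_1,\ldots,\varphi_m),\psi_z\rangle,\qquad|Y_z|\leq\|\dot F^{i,m}_\eta\|_{\eta,k}.
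\]
By (L) the variable $Y_z$ depends only on the noise in $B_z$, the image of $B(z,(2ri+1)\eta)$ in $\bT$. The set $Z$ is $\eta/d$-separated and lies in a ball of radius $2$. Hence each $B_z$ meets at most $n_0$ of the others, with $n_0$ depending only on $d,r,i$. By greedy colouring, $Z$ splits into $n_0+1$ classes such that the sets $B_z$ within a class are pairwise disjoint. The variables $Y_z$ within a class are then independent. Applying~\eqref{eq:MZ} to $Y_z-\bE Y_z$ in each class and using~\eqref{eq:dotF}, we get
\begin{equation}\label{eq:gain}
 \|\dot X_\eta-\bE\dot X_\eta\|_p\lesssim(\eta/\mu)^d\,(\#Z)^{1/2}\,\eta^{\varrho-1-\varepsilon}
 \lesssim(\eta/\mu)^{d/2}\,\eta^{\varrho-1-\varepsilon}.
\end{equation}
By (I) the initial value $X_0$ is deterministic. Since $\varrho+d/2>0$, we can integrate~\eqref{eq:gain} over $\eta\in(0,\mu)$, and we obtain $\|X_\mu-\bE X_\mu\|_p\lesssim\mu^{\varrho-\varepsilon}$.

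\smallskip
\emph{The expectation.} If $m$ is even, then $\bE X_\mu=0$ by (S). If $(i,m)=(1,3)$, then $\varrho=0$ and $|X_\mu|=|\langle\varphi_1\varphi_2\varphi_3,\psi\rangle|\lesssim1$. If $\varrho>0$, then $X_0=0$ by (I) and Remark~\ref{rem:rho}~(d), so Lemma~\ref{lem:norms}~(B) and~\eqref{eq:dotF} give $|\bE X_\mu|\lesssim\int_0^\mu\eta^{\varrho-1-\varepsilon}\,\rd\eta\lesssim\mu^{\varrho-\varepsilon}$.

By Remark~\ref{rem:rho}~(c)--(e) the only remaining case is $m=1$, $i\leq i_\sharp$, and there $-2<\varrho<0$. Write $\varphi=\varphi_1$. Define the constant $b_\eta$ and the deterministic linear operator $W_\eta$ on $C(\bR^d)$ by
\[
 b_\eta:=\bE F^{i,1}_\eta(1),\qquad W_\eta g:=\bE\dot F^{i,1}_\eta(g)-\dot b_\eta\,g .
\]
Since $F^{i,1}_0(\varphi)=c_i\varphi=b_0\varphi$, we have
\begin{equation}\label{eq:mean}
 \bE X_\mu=b_\mu\langle\varphi,\psi\rangle+\int_0^\mu\langle W_\eta\varphi,\psi\rangle\,\rd\eta .
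\end{equation}
Testing $\dot F^{i,1}_\eta(1)$ against an $(\eta,k)$-bump whose integral is a fixed positive number, we see from~\eqref{eq:dotF} that $|\dot b_\eta|\lesssim\eta^{\varrho-1-\varepsilon}$ for all $\eta\in(0,1]$. Hence also $\|W_\eta\|_{\eta,k}\lesssim\eta^{\varrho-1-\varepsilon}$. The renormalization condition~\eqref{eq:ren} says that $b_1=0$. As $\varrho<0$, it follows that
\[
 |b_\mu|\leq\int_\mu^1|\dot b_\eta|\,\rd\eta\lesssim\mu^{\varrho-\varepsilon},
\]
which bounds the first term of~\eqref{eq:mean}.

The operator $W_\eta$ annihilates constants. By (S) and the invariance of the law of $\xi$, it commutes with the reflection and with translations. The reflection gives $(W_\eta\ell)(0)=0$ for linear $\ell$, and translations then give $W_\eta\ell=0$ for all affine $\ell$. Split $\psi$ at scale $\eta$ as above. Let $\ell_z$ be the first-order Taylor polynomial of $\varphi$ at $z\in Z$, and let $g_z:=h((\cdot-z)/\eta)\,(\varphi-\ell_z)$, with $h$ as in the proof of Lemma~\ref{lem:sup}. By (L) we have $\langle W_\eta\varphi,\psi_z\rangle=\langle W_\eta g_z,\psi_z\rangle$. By Taylor's theorem and $k\geq2$ we have $|g_z|_{\eta,k}\lesssim(\eta/\mu)^2$. Summing over $z$ we arrive at
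\[
 |\langle W_\eta\varphi,\psi\rangle|\lesssim(\eta/\mu)^2\,\eta^{\varrho-1-\varepsilon}.
\]
Since $\varrho+2>0$, the second term of~\eqref{eq:mean} is $\lesssim\mu^{\varrho-\varepsilon}$ as well. This proves the claim and closes the induction.
\end{proof}

\end{document}
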